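\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\pfk}{\mathfrak{p}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lcm}{\operatorname{lcm}}

\numberwithin{equation}{section}

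\begin{document}

\title[An asymptotically optimal Sturm bound]{An asymptotically optimal Sturm bound for modular forms of square-free level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine asymptotically the largest order of vanishing at infinity of a cusp form of fixed weight $k$ and square-free level $N$. Apart from forms rescaled from bounded level, the constant $k/12$ in the Sturm bound can be replaced by any constant greater than $(k-1)/12$, and this is best possible. In weight two the bound is thus halved. For instance, the largest Weierstrass gap at the cusp $\infty$ of $X_0(N)$ is asymptotic to the genus when the least prime factor of $N$ tends to infinity. This is an asymptotic form of the conjecture that $\infty$ is not a Weierstrass point. The proof applies the valence formula, modulo a prime dividing the level, to the Wronskian of many rescalings of a single form.
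\end{abstract}

\maketitle

\section*{Introduction}

A non-zero modular form cannot vanish at infinity to very high order. For an even integer $k\geq 2$, let $M_k(N)$ and $S_k(N)$ be the spaces of modular forms and of cusp forms of weight $k$ for $\Gamma_0(N)$. Put $\psi(N):=[\SL_2(\ZZ):\Gamma_0(N)]$. For a non-zero series $f=\sum a_n(f)q^n$, let $\ord(f)$ be the least $n$ with $a_n(f)\neq 0$.

\begin{thm}[Sturm \cite{Sturm}]\label{thm: classical}
Every non-zero $f\in M_k(N)$ satisfies
$$\ord(f)\leq \frac{k}{12}\,\psi(N).$$
If the coefficients of $f$ lie in a number field and are integral at a prime $\pfk$, the same bound holds for the reduction of $f$ modulo $\pfk$, provided that this reduction is non-zero.
\end{thm}

Let $\mu_k(N)$ be the largest value of $\ord(f)$ for non-zero $f\in S_k(N)$, with $\mu_k(N):=0$ if $S_k(N)=0$. Linear algebra gives $\mu_k(N)\geq\dim S_k(N)$, so that
$$\Big(\frac{k-1}{12}-o(1)\Big)\psi(N)\ \leq\ \mu_k(N)\ \leq\ \frac{k}{12}\,\psi(N)\qquad (N\to\infty).$$
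The problem of locating $\mu_k(N)$ in this range was taken up by Ahlgren, Masri and Rouse \cite{AMR}.

In weight two the two ends differ by a factor of $2$, and the problem is a classical one. Indeed $\mu_2(N)$ is the largest Weierstrass gap at the cusp $\infty$ of $X_0(N)$. It equals the genus $g(N)$ exactly when $\infty$ is not a Weierstrass point. Equality often fails when $N$ has a square factor \cite{Atkin}, but it is conjectured (see \cite{KR}) that
\begin{equation}\label{eq: conj}
\mu_2(N)=g(N)\quad\text{for every square-free } N.
\end{equation}

We solve the problem asymptotically for square-free levels and every fixed even weight. The lower end of the range is the correct one, unless a form of small level vanishes to higher order after rescaling. All implied constants in this paper are absolute and effective.

\subsection{Levels exactly divisible by a prime}

The main result involves only the coefficients whose index is prime to $p$.

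\begin{thm}\label{thm: main}
There is an absolute constant $C$ with the following property. Let $k\geq 2$ be even, let $p>k+1$ be a prime, and let $N=pM$ with $p\nmid M$. Put
$$B_k(N,p):=\Big(1+\frac{C}{(\log p)^{1/12}}\Big)\frac{k-1}{12}\,\psi(N),$$
and let $f\in M_k(N)$.
\begin{enumerate}
\item If $a_n(f)=0$ for all $n\leq B_k(N,p)$ prime to $p$, then $f(z)=h(pz)$ for some $h\in M_k(M)$.
\item Suppose that the coefficients of $f$ lie in a number field and are integral at a prime $\pfk$ above $p$. If $a_n(f)\equiv 0 \bmod \pfk$ for all $n\leq B_k(N,p)$ prime to $p$, then this congruence holds for all $n$ prime to $p$.
\end{enumerate}
\end{thm}

The bound is uniform in $M$, which need not be square-free. The constant $k-1$ cannot be lowered, and the statement becomes false if $p^2$ is allowed to divide $N$ (Remark~\ref{rem: sharp}).

\subsection{Square-free levels}

A rescaled form can vanish to higher order, as $\Delta(Nz)$ shows in weight $12$ and prime level $N$. For square-free levels, this is asymptotically the only way to exceed the dimension.

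\begin{thm}\label{thm: sqfree}
Let $k\geq 2$ be even and let $N=MR$ be square-free with $R>1$. Suppose that the least prime factor $P$ of $R$ satisfies $P>k+1$.
\begin{enumerate}
\item Every non-zero $f\in M_k(N)$ with $\ord(f)>B_k(N,P)$ is of the form $h(Rz)$ with $h\in M_k(M)$.
\item We have
$$\mu_k(N)=\max\Big\{\frac{k-1}{12}\,\psi(N),\ R\,\mu_k(M)\Big\}+O\Big(\frac{k\,\psi(N)}{(\log P)^{1/12}}\Big).$$
\end{enumerate}
\end{thm}

One may take for $M$ the product of the prime factors of $N$ below a large constant. Hence, given $k$ and $\varepsilon>0$, finitely many values of $\mu_k$ determine $\mu_k(N)$ to within $\varepsilon\psi(N)$ for all square-free $N$.

\subsubsection{Weierstrass gaps at infinity}

In weight two we obtain an asymptotic form of \eqref{eq: conj}.

\begin{cor}\label{cor: gaps}
Let $N$ be square-free.
\begin{enumerate}
\item Write $N=MR$ with $R>1$, and let $P$ be the least prime factor of $R$. If $\mu_2(M)=g(M)$, or if $\psi(R)\geq 2R$, then
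$$\mu_2(N)=\Big(1+O\big((\log P)^{-1/12}\big)\Big)\,g(N).$$
\item We have $\mu_2(N)\sim g(N)$ as the least prime factor of $N$ tends to infinity, and also as $\psi(N)/N$ tends to infinity.
\item For each $\varepsilon>0$ there is a finite, possibly empty, set of counterexamples to \eqref{eq: conj} such that $\mu_2(N)\leq(1+\varepsilon)g(N)$ whenever $N$ is divisible by none of them.
\end{enumerate}
\end{cor}

\begin{rem}
We do not prove the exact equality \eqref{eq: conj}, nor that the finite set in (3) can be taken empty. The latter is itself an exact question. If a single square-free $M$ had $\mu_2(M)>\psi(M)/12$, then rescaling would give $\liminf_{p\to\infty}\mu_2(pM)/g(pM)>1$. Our method also says nothing about congruences at primes not dividing the level.
\end{rem}

\subsubsection{The Hecke algebra}

Let $\TT_k(N)$ be the $\CC$-algebra generated by all Hecke operators $T_n$, $n\geq 1$, acting on $S_k(N)$.

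\begin{cor}\label{cor: Hecke}
Let $N>1$ be square-free with least prime factor $P>k+1$. The operators $T_n$ with $n\leq B_k(N,P)$, together with $T_{kN/12}$ when $12\mid k$, span $\TT_k(N)$ as a vector space.
\end{cor}

As $P\to\infty$, the number of these operators is asymptotic to $\dim\TT_k(N)$.

\subsection{Review of previous bounds}

Ogg \cite{Ogg} proved \eqref{eq: conj} for $N=pM$ when $p\nmid M$ and $g(M)=0$, by reducing $X_0(N)$ modulo $p$. For arbitrary $M$, Ahlgren, Masri and Rouse \cite{AMR} gave a bound for $\mu_k(pM)$ with leading term
$$\frac{kp}{12}\,\psi(M)=\frac{p}{p+1}\cdot\frac{k}{12}\,\psi(pM).$$
For large $p$ this is asymptotic to the bound of Theorem~\ref{thm: classical}. They also obtained the smaller leading term $((k-1)p+1)\psi(M)/12$ for forms whose image under the Atkin--Lehner involution satisfies a $p$-adic integrality condition. This condition holds on the subspace defined by $f|W_p=-p^{1-k/2}f|U_p$. Subspaces of this kind were studied by Arakawa and B\"ocherer \cite{AB} and by Dicks \cite{Dicks}. Dicks bounded, independently of $p$, the dimension of the space of forms in $S_k(pM)$ whose order exceeds $\dim S_k(pM)$.

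These results leave room for cancellation between a form in that subspace and an oldform $h(pz)$. To exclude it, one has to find a non-zero coefficient of small index \emph{prime to $p$} in a form $F$ modulo $p$ of weight $(k-1)p+1$. Applying Theorem~\ref{thm: classical} to the derivative of $F$ raises the weight by $p+1$, and the gain is lost. We use instead the Wronskian of $F(z),F(2z),\dots,F(rz)$. It has only one undifferentiated row, so at each cusp only one of its $r$ columns is lost. We show that this loss is $o(r)$ on average over the cusps.

Several ingredients come from earlier work. The passage to weight $(k-1)p+1$ is Serre's trace argument \cite[\S 3]{Serre}, as used in \cite{AMR} and \cite{Dicks}. The product over cosets is from \cite{Sturm}. Wronskians of modular forms were applied to Weierstrass points by Rohrlich \cite{Rohrlich} and by Ahlgren and Ono \cite{AO}. Our count of zeros is akin to that of Brownawell and Masser \cite{BM}. The estimate of the average loss adapts an argument of Erd\H{o}s \cite{Erdos} on integers with a divisor in a given interval.

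\subsection{Content}

Section~\ref{sec: pre} fixes notation and states the results that we quote. Section~\ref{sec: descent} passes from level $pM$ to level $M$. Section~\ref{sec: rescale} studies the forms $F(dz)$ at all cusps. Theorem~\ref{thm: main} is proved in Section~\ref{sec: bound}. Theorem~\ref{thm: sqfree} and the two corollaries are deduced in Section~\ref{sec: app}.

\section{Preliminaries}\label{sec: pre}

\subsection{Notations}

Put $q^x:=e^{2\pi ixz}$ and $\theta:=\frac{1}{2\pi i}\frac{d}{dz}$, so that $\theta q^x=xq^x$. For a real matrix $\gamma=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$ of positive determinant and a form $f$ of even weight $\kappa$, let
$$(f|\gamma)(z):=(\det\gamma)^{\kappa/2}(cz+e)^{-\kappa}f(\gamma z).$$
The letters $p$ and $\ell$ denote primes. We have $\psi(N)=N\prod_{\ell\mid N}(1+1/\ell)$. If $N$ is square-free with $\omega(N)$ prime factors, the dimension formula gives
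\begin{equation}\label{eq: dim}
\dim S_k(N)=\frac{k-1}{12}\,\psi(N)+O\big(2^{\omega(N)}\big),\qquad g(N)\leq\frac{\psi(N)}{12}.
\end{equation}

We call a modular form \emph{algebraic} if its Fourier coefficients lie in a number field. The space $M_\kappa(N)$ has a basis with coefficients in $\ZZ$. If $f$ is algebraic, then so is $f|\gamma$ for every $\gamma\in\SL_2(\ZZ)$ (see \cite[Chap.~6]{Shimura} and \cite[VII.3]{DR}).

\subsection{Reduction modulo \texorpdfstring{$p$}{p}}

Fix a prime $p\geq5$ and a valuation $v$ on $\overline{\QQ}\subset\CC$ with $v(p)=1$. Let $\Ocal$ be its valuation ring and $\FF$ its residue field. For a non-zero algebraic form $f$, let $v(f)$ be the least valuation of its coefficients. If $v(f)\geq 0$, we write $\overline f$ for the reduction of its expansion, which is a series over $\FF$. We shall use two standard facts.

\begin{prop}\label{prop: facts}
Let $p\nmid L$, and let $F\in M_\kappa(L)$ be algebraic with $v(F)=0$.
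\begin{enumerate}
\item {\rm (\cite[\S 1.6]{Katz1}, \cite[VII.3]{DR})} For every $\gamma\in\SL_2(\ZZ)$, the expansion of $F|\gamma$ lies in $\Ocal[\![q^{1/L}]\!]$ and has non-zero reduction.
\item {\rm (\cite{Katz2})} The filtration of $\overline F$, that is, the least weight of a modular form modulo $p$ with this expansion, is a non-negative integer of the form $\kappa-j(p-1)$ with $j\geq0$. If it is not divisible by $p$, then $\theta\overline F\neq 0$.
\end{enumerate}
\end{prop}

Katz works with full level at least $3$; to apply his results one regards $F$ as a form for $\Gamma(3L)$.

\subsection{The trace}

Let $p\nmid M$. Choose integers $a,b$ with $pa-Mb=1$, and put
$$W:=\begin{pmatrix}pa&b\\pM&p\end{pmatrix}=\begin{pmatrix}a&b\\M&p\end{pmatrix}\begin{pmatrix}p&0\\0&1\end{pmatrix}.$$
Then $f\mapsto f|W$ is the Atkin--Lehner involution at $p$ of $M_\kappa(pM)$. It preserves algebraic forms. For $h\in M_\kappa(M)$ we have
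\begin{equation}\label{eq: Wold}
h|W=p^{\kappa/2}h(pz),\qquad h(pz)|W=p^{-\kappa/2}h.
\end{equation}
Put $f|U:=\sum a_{pn}(f)q^n$. The identity and the matrices $p^{-1}W\left(\begin{smallmatrix}1&j\\0&p\end{smallmatrix}\right)$ with $0\leq j<p$ represent $\Gamma_0(pM)\backslash\Gamma_0(M)$. Hence the trace from $M_\kappa(pM)$ to $M_\kappa(M)$ is
\begin{equation}\label{eq: trace}
\Tr(f)=f+p^{1-\kappa/2}(f|W)|U.
\end{equation}

\section{Descent to level prime to \texorpdfstring{$p$}{p}}\label{sec: descent}

Subtracting a form $h(pz)$ does not change the coefficients of index prime to $p$. This lets us apply the argument of \cite{Serre} and \cite{AMR} to an arbitrary form.

\begin{lem}\label{lem: descent}
Let $k\geq2$ be even, $p>k+1$ and $p\nmid M$. Put $\kappa:=(k-1)p+1$. Let $f\in M_k(pM)$ be algebraic and not of the form $h(pz)$ with $h\in M_k(M)$. Then there are $\lambda\in\overline\QQ^\times$ and an algebraic form $F\in M_\kappa(M)$ with $v(F)=0$ such that:
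\begin{enumerate}
\item for every $n$ prime to $p$, the number $\lambda a_n(f)$ lies in $\Ocal$ and has the same reduction as $a_n(F)$;
\item $\theta\overline F\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put
$$h:=\frac{p^{k/2}}{p+1}\Tr(f|W)\in M_k(M),\qquad f_1:=\lambda\big(f-h(pz)\big),$$
where $\lambda$ is chosen so that $v(f_1)=0$. By \eqref{eq: Wold} we have $\Tr(h(pz)|W)=p^{-k/2}(p+1)h$, and so $\Tr(f_1|W)=0$. By \eqref{eq: trace}, this means that $f_1|W=-p^{1-k/2}f_1|U$. In particular
$$v(f_1|W)\geq 1-k/2.$$

Let $E$ be the Eisenstein series of level one and weight $p-1$ with constant term $1$, so that $E\equiv1\bmod p$. Put $G:=E(z)-p^{p-1}E(pz)$. Then $G\equiv 1\bmod p$. By \eqref{eq: Wold},
$$G|W=p^{(p-1)/2}\big(E(pz)-E(z)\big),\qquad\text{so}\qquad v(G|W)\geq\frac{p+1}{2}.$$
The form $f_1G^{k-1}$ has weight $\kappa$. Let
$$F:=\Tr(f_1G^{k-1})=f_1G^{k-1}+p^{1-\kappa/2}\big((f_1|W)(G|W)^{k-1}\big)\big|U.$$
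The coefficients of the last term have valuation at least
$$\Big(1-\frac\kappa2\Big)+\Big(1-\frac k2\Big)+\frac{(k-1)(p+1)}{2}=1.$$
Therefore $\overline F=\overline{f_1}\neq0$, which proves (1).

The filtration of $\overline F$ is $\kappa-j(p-1)\geq 0$ for some $j\geq0$. Since $\kappa=(k-1)(p-1)+k$ and $k<p-1$, we have $j\leq k-1$. The filtration is congruent to $1+j$ modulo $p$, so it is not divisible by $p$. Now (2) follows from Proposition~\ref{prop: facts}~(2).
\end{proof}

\section{Rescalings at the cusps}\label{sec: rescale}

In this section $M\geq1$ and $r\geq2$ are integers, and $L:=M\cdot\lcm(1,\dots,r)$.

\subsection{Expansions at the cusps}

\begin{defn}
For $1\leq d\leq r$ and $\gamma\in\SL_2(\ZZ)$ with lower left entry $c$, put $t:=\gcd(c,d)$ and
$$w_d(\gamma):=\begin{cases}t^2/d&\text{if } M\mid c/t,\\ 0&\text{otherwise.}\end{cases}$$
\end{defn}

The number $w_d(\gamma)$ depends only on $\gcd(c,L)$, hence only on the coset $\Gamma_0(L)\gamma$. It is at most $r$, and it vanishes unless $\gamma\in\Gamma_0(M)$.

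\begin{lem}\label{lem: cusp}
Suppose that $p\nmid L$. Let $F\in M_\kappa(M)$ be algebraic with $v(F)=0$ and $\theta\overline F\neq0$. Put $n:=\ord(\theta\overline F)$ and $F_d(z):=F(dz)$ for $1\leq d\leq r$. Then, for $\gamma\in\SL_2(\ZZ)$ and $i\geq0$, the series $\theta^i(F_d|\gamma)$ lies in $\Ocal[\![q^{1/L}]\!]$. For $i\geq 1$, its reduction has order at least $n\,w_d(\gamma)$.
\end{lem}

\begin{proof}
The first assertion follows from Proposition~\ref{prop: facts}~(1), applied to $F_d\in M_\kappa(L)$, because $\theta$ preserves $\Ocal[\![q^{1/L}]\!]$.

For the second we may assume that $M\mid c/t$. The entries of the first column of $\left(\begin{smallmatrix}d&0\\0&1\end{smallmatrix}\right)\gamma$ have greatest common divisor $t$. Thus
$$\begin{pmatrix}d&0\\0&1\end{pmatrix}\gamma=\gamma'\begin{pmatrix}t&u\\0&d/t\end{pmatrix},$$
where $u\in\ZZ$ and $\gamma'\in\SL_2(\ZZ)$ has lower left entry $c/t$. Then $\gamma'\in\Gamma_0(M)$, and with $\zeta:=e^{2\pi iut/d}$ we get
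$$F_d|\gamma=\Big(\frac td\Big)^{\kappa}\sum_{j\geq0}a_j(F)\,\zeta^j q^{jt^2/d}.$$
The operator $\theta^i$ multiplies the $j$-th term by $(jt^2/d)^i$. Both $t$ and $d$ are units of $\Ocal$, and $j\,a_j(F)$ reduces to zero for $j<n$. The assertion follows.
\end{proof}

\subsection{Averages over the cusps}

Let $\Pr$ and $\EE$ denote probability and expectation for the uniform measure on $\Gamma_0(L)\backslash\Gamma_0(M)$. Through the bottom row, this set is identified with the set of points $(c:e)\in\PP^1(\ZZ/L\ZZ)$ with $M\mid c$.

For a prime $\ell\leq r$, let $\nu_\ell$ be the exponent of $\ell$ in $\gcd(c,L)/M$. By the Chinese remainder theorem, the variables $\nu_\ell$ are independent. For $1<\ell^j\leq r$ we have
\begin{equation}\label{eq: law}
\Pr(\nu_\ell\geq j)=\frac{\psi(M)}{\psi(\ell^jM)}=
\begin{cases}\ell^{-j}&\text{if }\ell\mid M,\\ \ell^{1-j}/(\ell+1)&\text{if }\ell\nmid M.\end{cases}
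\end{equation}
On $\Gamma_0(M)$, the definition of $w_d$ gives $w_d=\prod_{\ell^\delta\parallel d}w_{\ell^\delta}$, where
\begin{equation}\label{eq: local}
w_{\ell^\delta}=
\begin{cases}\ell^{\delta}\,\mathbf 1_{\nu_\ell\geq\delta}&\text{if }\ell\mid M,\\ \ell^{2\min(\nu_\ell,\delta)-\delta}&\text{if }\ell\nmid M.\end{cases}
\end{equation}

\begin{lem}\label{lem: mean}
We have $\EE(w_d)=1$ for $1\leq d\leq r$.
\end{lem}

\begin{proof}
By independence we may take $d=\ell^\delta$ with $\delta\geq1$. If $\ell\mid M$, the claim is immediate from \eqref{eq: law} and \eqref{eq: local}. If $\ell\nmid M$, they give
$$\EE(w_d)=\frac{\ell^{-\delta}}{\ell+1}\Big(\ell+\sum_{j=1}^{\delta-1}(\ell-1)\ell^j+\ell^{\delta+1}\Big)=1.\qedhere$$
\end{proof}

\begin{defn}
Put
$$\rho_M(r):=\frac1r\,\EE\Big(\max_{1\leq d\leq r}w_d\Big).$$
\end{defn}

For example, $\rho_M(2)$ equals $2/3$ for odd $M$ and $3/4$ for even $M$. The next lemma says that, on average, the largest of the $w_d$ is negligible compared with their sum.

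\begin{lem}\label{lem: max}
We have $\rho_M(r)\ll(\log r)^{-1/12}$, uniformly in $M$.
\end{lem}

\begin{proof}
Let $\Omega$ be the number of primes $\ell\leq r$ with $\nu_\ell\geq1$, and put $\sigma:=1/\sqrt2$. The maximum of the $w_d$ is at most $r$ and at most their sum. Hence
$$\max_{d\leq r}w_d\leq\big(r\sigma^{-\Omega}\big)^{1/2}\Big(\sigma^{\Omega}\sum_{d\leq r}w_d\Big)^{1/2},$$
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq: CS}
\rho_M(r)^2\leq\EE(\sigma^{-\Omega})\cdot\frac1r\sum_{d\leq r}\EE(\sigma^\Omega w_d).
\end{equation}
Put $\pi_\ell:=\Pr(\nu_\ell\geq1)$, which is $1/\ell$ or $1/(\ell+1)$. By Mertens' theorem,
\begin{equation}\label{eq: first}
\EE(\sigma^{-\Omega})=\prod_{\ell\leq r}\big(1+(\sigma^{-1}-1)\pi_\ell\big)\ll(\log r)^{1/\sigma-1}.
\end{equation}

The expectation $\EE(\sigma^\Omega w_d)$ is also a product over the primes $\ell\leq r$. The factor at a prime $\ell\nmid d$ is $1-(1-\sigma)\pi_\ell$. If $\ell^\delta\parallel d$ with $\delta\geq1$, then by Lemma~\ref{lem: mean} and \eqref{eq: local} the factor is
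$$\sigma+(1-\sigma)\,\EE\big(w_{\ell^\delta}\mathbf 1_{\nu_\ell=0}\big)\ \leq\ \sigma+\frac{1-\sigma}{\ell}\ \leq\ \beta(\ell)\big(1-(1-\sigma)\pi_\ell\big),$$
where
$$\beta(\ell):=\frac{\sigma+(1-\sigma)/\ell}{1-(1-\sigma)/\ell}.$$
Note that $0<\beta(\ell)\leq1$ and $\beta(\ell)=\sigma+O(1/\ell)$. With $\beta(d):=\prod_{\ell\mid d}\beta(\ell)$, Mertens' theorem now yields
$$\EE(\sigma^\Omega w_d)\ll\beta(d)(\log r)^{\sigma-1}.$$
Every multiplicative function $\beta$ with values in $[0,1]$ satisfies
$$\sum_{d\leq r}\beta(d)\ll\frac{r}{\log r}\exp\Big(\sum_{\ell\leq r}\frac{\beta(\ell)}{\ell}\Big)$$
(see \cite[Chap.~0]{HT}). In our case the right side is $O(r(\log r)^{\sigma-1})$. Together with \eqref{eq: CS} and \eqref{eq: first}, this shows that
$$\rho_M(r)^2\ll(\log r)^{1/\sigma+2\sigma-3}=(\log r)^{2\sqrt2-3}.$$
Since $3-2\sqrt2>1/6$, the lemma follows.
\end{proof}

\section{Sturm bound for coefficients prime to \texorpdfstring{$p$}{p}}\label{sec: bound}

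\subsection{Forms of level prime to \texorpdfstring{$p$}{p}}

The order of $\theta\overline F$ is the least index prime to $p$ at which $\overline F$ has a non-zero coefficient. The key step is the following bound for it.

\begin{prop}\label{prop: Wronskian}
Let $p\geq5$ with $p\nmid M$. Let $F\in M_\kappa(M)$ be algebraic with $v(F)=0$ and $\theta\overline F\neq0$. For every integer $r$ with $2\leq r<p$,
$$\big(1-\rho_M(r)\big)\ord(\theta\overline F)\leq\frac{\kappa+r-1}{12}\,\psi(M).$$
\end{prop}

\begin{proof}
Put $n:=\ord(\theta\overline F)$, so that $p\nmid n$. We keep the notation of Section~\ref{sec: rescale}. Since $r<p$, we have $p\nmid L$. Consider the Wronskian
$$\Wcal:=\det\big(\theta^iF_d\big)_{0\leq i<r,\ 1\leq d\leq r}.$$
Put $K:=r(\kappa+r-1)=\sum_{i<r}(\kappa+2i)$. The chain rule and row operations show that
\begin{equation}\label{eq: Wgamma}
\Wcal|\gamma=\det\big(\theta^i(F_d|\gamma)\big)_{i,d}\qquad(\gamma\in\SL_2(\ZZ)),
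\end{equation}
where the action on the left is in weight $K$. Thus $\Wcal$ is an algebraic form in $M_K(L)$ with coefficients in $\Ocal$.

\smallskip
\emph{Step 1: the reduction of $\Wcal$ is non-zero.} The field of constants of the derivation $\theta$ on $\FF(\!(q)\!)$ is $\FF(\!(q^p)\!)$. The series $\theta\overline{F_d}$ has order $dn$, and these $r$ orders are distinct modulo $p$. So the $\theta\overline{F_d}$ are linearly independent over $\FF(\!(q^p)\!)$, and therefore so are the $\overline{F_d}$.

The usual Wronskian criterion now applies; we recall why it holds in characteristic $p$. Suppose that $s\leq r$ is minimal such that the Wronskian of $\overline{F_1},\dots,\overline{F_s}$ vanishes. Then there are $c_1,\dots,c_s\in\FF(\!(q)\!)$ with $c_s=1$ and
$$\sum_{d\leq s}c_d\,\theta^i\overline{F_d}=0\qquad(0\leq i<s).$$
Differentiating gives $\sum_{d<s}(\theta c_d)\,\theta^i\overline{F_d}=0$ for $0\leq i<s-1$. By minimality of $s$, all $\theta c_d$ vanish. The relation with $i=0$ then contradicts linear independence. Hence $v(\Wcal)=0$.

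\smallskip
\emph{Step 2: the order at each cusp.} In each term of the determinant \eqref{eq: Wgamma}, exactly one column contributes its entry from the row $i=0$. By Lemma~\ref{lem: cusp},
\begin{equation}\label{eq: lower}
\ord\big(\overline{\Wcal|\gamma}\big)\geq n\Big(\sum_{d\leq r}w_d(\gamma)-\max_{d\leq r}w_d(\gamma)\Big).
\end{equation}

\smallskip
\emph{Step 3: the norm.} Let
$$\mathcal N:=\prod_{\gamma\in\Gamma_0(L)\backslash\SL_2(\ZZ)}\Wcal|\gamma.$$
This is an algebraic form of level one and weight $K\psi(L)$. By Step 1 and Proposition~\ref{prop: facts}~(1), each factor has non-zero reduction, and so does $\mathcal N$. Theorem~\ref{thm: classical} gives
$$\ord(\overline{\mathcal N})\leq\frac{r(\kappa+r-1)}{12}\,\psi(L).$$
On the other hand, sum \eqref{eq: lower} over the $\psi(L)/\psi(M)$ cosets contained in $\Gamma_0(M)$. The other factors have non-negative order, so Lemma~\ref{lem: mean} gives
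$$\ord(\overline{\mathcal N})\geq\frac{\psi(L)}{\psi(M)}\,nr\big(1-\rho_M(r)\big).$$
Comparing the two inequalities proves the proposition.
\end{proof}

\subsection{Forms of level \texorpdfstring{$pM$}{pM}}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $f\in M_k(N)$ be algebraic and not of the form $h(pz)$ with $h\in M_k(M)$. Take $\lambda$ and $F$ as in Lemma~\ref{lem: descent}, and put $n:=\ord(\theta\overline F)$. Then $p\nmid n$, we have $v(\lambda a_n(f))=0$, and $v(\lambda a_j(f))\geq 0$ for all $j$ prime to $p$. In other words,
\begin{equation}\label{eq: min}
a_n(f)\neq0\qquad\text{and}\qquad v(a_n(f))=\min_{p\nmid j}v(a_j(f)).
\end{equation}

We claim that $n\leq B_k(N,p)$ for a suitable absolute constant $C$. Take $r=\lfloor\sqrt p\rfloor$. By Lemma~\ref{lem: max}, $\rho_M(r)\ll(\log p)^{-1/12}$. In particular $\rho_M(r)\leq1/2$ once $p$ exceeds an absolute constant $p_0$. For such $p$, Proposition~\ref{prop: Wronskian} and the equality $\psi(N)=(p+1)\psi(M)$ give
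\begin{align*}
n&\leq\big(1+2\rho_M(r)\big)\frac{(k-1)p+\sqrt p}{12}\,\psi(M)\\
&\leq\Big(1+O\big((\log p)^{-1/12}\big)\Big)\frac{k-1}{12}\,\psi(N).
\end{align*}
For $p\leq p_0$ take $r=2$ instead. Since $\rho_M(2)\leq3/4$, we get
$$n\leq 4\cdot\frac{(k-1)p+2}{12}\,\psi(M)\leq 8\cdot\frac{k-1}{12}\,\psi(N).$$
This proves the claim.

The space of forms satisfying the hypothesis of (1) has a basis with rational coefficients. By the claim and \eqref{eq: min}, each element of this basis is of the form $h(pz)$. This proves (1).

For (2), choose $v$ above $\pfk$. The assertion is trivial if $f=h(pz)$. Otherwise it follows from the claim and \eqref{eq: min}.
\end{proof}

\begin{rem}\label{rem: sharp}
${}$
\begin{enumerate}
\item Put $D:=\dim S_k(pM)-\dim S_k(M)$, and suppose that $D\geq 1$. The forms in $S_k(pM)$ of order at least $D$ make up a space of dimension greater than $\dim S_k(M)$. So one of them is not of the form $h(pz)$. For square-free $M$, \eqref{eq: dim} gives $D=(1+O(1/p))(k-1)\psi(pM)/12$. Thus the leading constant in Theorem~\ref{thm: main} is optimal.
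\item For $p\geq5$, the form $\eta(z)\eta(p^2z)^{23}$ lies in $S_{12}(p^2)$. Its order is $(1+23p^2)/24$, which is prime to $p$ and asymptotic to $\frac{23}{24}\psi(p^2)$. As $\frac{23}{24}>\frac{11}{12}$, the hypothesis $p\nmid M$ cannot be removed.
\end{enumerate}
\end{rem}

\section{Applications}\label{sec: app}

\subsection{The maximal order of vanishing}

\begin{proof}[Proof of Theorem~\ref{thm: sqfree}]
Put $b:=(1+C(\log P)^{-1/12})(k-1)/12$, and suppose that $\ord(f)>b\,\psi(N)$. Let $p$ be a prime factor of $R$. Since $p\geq P$, Theorem~\ref{thm: main} gives $f(z)=f_1(pz)$ with $f_1\in M_k(N/p)$. Moreover
$$\ord(f_1)>b\,\psi(N)/p>b\,\psi(N/p).$$
We may therefore repeat the argument with each remaining prime factor of $R$. This proves (1).

If $h(Rz)$ is a cusp form, then so is $h$. Hence (1) gives
$$\mu_k(N)\leq\max\{b\,\psi(N),\ R\,\mu_k(M)\}.$$
Linear algebra and rescaling give
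$$\mu_k(N)\geq\max\{\dim S_k(N),\ R\,\mu_k(M)\}.$$
Finally $2^{\omega(N)}\leq2\psi(N)/(P+1)$, so (2) follows from \eqref{eq: dim}.
\end{proof}

\subsection{Weierstrass gaps at infinity}

\begin{proof}[Proof of Corollary~\ref{cor: gaps}]
We always have $g(N)\leq\mu_2(N)\leq2g(N)$, so in (1) we may assume that $P$ is large. Each of the two hypotheses implies that
$$R\,\mu_2(M)\leq\psi(N)/12.$$
Indeed, in the first case $\mu_2(M)\leq\psi(M)/12$ by \eqref{eq: dim}. In the second case $R\leq\psi(R)/2$, and $\mu_2(M)\leq\psi(M)/6$ by Theorem~\ref{thm: classical}. Since $g(N)=(1+O(1/P))\psi(N)/12$, assertion (1) follows from Theorem~\ref{thm: sqfree}~(2).

The first part of (2) is the case $M=1$ of (1).

For the remaining assertions, fix $\varepsilon>0$. Choose $y$ so that the error term in (1) is at most $\varepsilon$ whenever $P>y$, and let $Q$ be the product of the primes up to $y$. Given $N$, put $M:=\gcd(N,Q)$ and $R:=N/M$. If $\psi(N)/N\geq2\psi(Q)/Q$, then $\psi(R)\geq 2R$, and (1) gives the second part of (2).

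For (3), take the set of divisors $M'$ of $Q$ with $\mu_2(M')\neq g(M')$. If none of them divides $N$, then $\mu_2(M)=g(M)$. This is the conclusion when $R=1$, and (1) applies when $R>1$.
\end{proof}

\subsection{Generators of the Hecke algebra}

\begin{proof}[Proof of Corollary~\ref{cor: Hecke}]
The pairing $(T,f)\mapsto a_1(f|T)$ between $\TT_k(N)$ and $S_k(N)$ is perfect, and $a_1(f|T_n)=a_n(f)$ (see \cite[Chap.~3]{Shimura}). So it suffices to show that no non-zero $f\in S_k(N)$ is orthogonal to all the listed operators.

Such an $f$ would have $\ord(f)>B_k(N,P)$. By Theorem~\ref{thm: sqfree}~(1) with $M=1$, we would get $f=h(Nz)$ with $h\in M_k(1)$ and $12\ord(h)>k-1$. By Theorem~\ref{thm: classical}, this forces $12\mid k$ and $\ord(h)=k/12$. But then $a_{kN/12}(f)\neq0$, a contradiction.
\end{proof}

\end{document}
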